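\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\osc}{\operatorname{osc}}

\title{The horizons of fractional Brownian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Falconer and L\'evy V\'ehel that the horizon of an index-$\alpha$ fractional Brownian surface has Hausdorff dimension $2-\alpha$ and H\"older exponent $\alpha$. This was previously known for $\alpha=1/2$. In fact, almost surely there is no exceptional way of looking at the surface: the conclusion holds for all directions, all observers and all smooth systems of lines of sight at once. We also show that each of these horizons has a continuous local time, and we find the dimensions of its level sets and of the part of the surface which forms it. The results hold in any number of variables, and also for prevalent H\"older surfaces.
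\end{abstract}

\section{Introduction}

This paper is about the skyline of a rough landscape. If the landscape is described by a continuous function $S:[0,1]^2\to\R$, then a distant observer looking along the second axis sees the \emph{horizon}
\begin{equation}\label{standard}
H(t)=\max_{y\in[0,1]}S(t,y).
\end{equation}
We write $G_f$ for the graph of a function $f$ and $\dimH$ for Hausdorff dimension. The basic facts that we use about Hausdorff and box dimensions can be found in \cite{falconer}.

\subsection{The horizon problem}

Passing to the horizon removes one variable, which suggests the question:
\begin{equation}\label{question}
\text{For which surfaces is }\dimH G_H=\dimH G_S-1\,\text{?}
\end{equation}
Such surfaces are said to have the \emph{horizon property}. It fails in general, since one smooth ridge may hide everything else, but it is expected to hold for surfaces which are equally rough everywhere.

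If $S$ is H\"older of order $\alpha$ then so is $H$, and the two graphs have dimensions at most $3-\alpha$ and $2-\alpha$. The difficulty lies in showing that taking the maximum has no smoothing effect. The point at which the maximum is attained depends on the whole line of sight, and it jumps about as $t$ varies. We will answer (\ref{question}) for two kinds of surface:
\begin{itemize}
\item[(1)] fractional Brownian surfaces, the standard random model of a landscape;
\item[(2)] prevalent surfaces in a H\"older space.
\end{itemize}

\subsection{Fractional Brownian surfaces}

\begin{defn}
Let $0<\alpha<1$. The \emph{index-$\alpha$ Brownian field} on $\R^N$ is the continuous centred Gaussian field $B$ with $B(0)=0$ and
\[
\E\big(B(p)-B(q)\big)^2=|p-q|^{2\alpha}.
\]
\end{defn}

Almost surely, $B$ is locally H\"older of every order less than $\alpha$ and its graph has dimension $N+1-\alpha$. For $N=2$ the graph is called a fractional Brownian surface.

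\subsection{Prevalence}

Prevalence is a substitute for `almost every' in infinite dimensional spaces, due to Christensen \cite{christensen} and to Hunt, Sauer and Yorke \cite{HSY}.

\begin{defn}
A subset of a Banach space is \emph{prevalent} if it contains a Borel set $A$ with the following property: some Borel probability measure, which gives positive mass to a compact set, gives full mass to every translate of $A$.
\end{defn}

A countable intersection of prevalent sets is prevalent \cite{HSY}. We will work in the space $C^\theta[0,1]^N$ of H\"older functions of order $\theta\in(0,1)$ on $[0,1]^N$, with its usual norm.

\subsection{History}

The horizon problem was posed by Falconer \cite{F91} in 1991. That paper, and the later paper of Falconer and L\'evy V\'ehel \cite{FLV}, give bounds for the dimension of a fractional Brownian horizon. The following conjecture is the subject of \cite{FLV}.

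\begin{conj}\label{conj}
For every $\alpha\in(0,1)$, the horizon of an index-$\alpha$ Brownian surface almost surely has H\"older exponent $\alpha$, and its graph has Hausdorff and box dimension $2-\alpha$.
\end{conj}

The conjecture is a theorem for $\alpha=1/2$, see \cite{F91,FLV}. For other values of $\alpha$ it was derived in \cite{FLV} from an unproved hypothesis about the maxima of fractional Brownian motion, and supported by computations. To our knowledge it has remained open; see the recent account in \cite{GVC}.

Later work turned to prevalence. Falconer and Fraser \cite{FF} showed that a prevalent continuous surface has the horizon property for box dimension, and Fraser and Hyde \cite{FH} showed the same for Hausdorff dimension. Box dimension results over products of self-similar sets are given in \cite{GVC}. A prevalent continuous surface has dimension 3, and Fraser and Hyde point out that their theorem says nothing about surfaces of smaller dimension. Their proof adds to the surface a random function of $t$ alone, which passes through the maximum in (\ref{standard}). This device is tied to one direction of view, and it is not available for a fractional Brownian surface.

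Prevalent H\"older functions were studied by Clausel and Nicolay \cite{CN} and by Bayart and Heurteaux \cite{BH}, who found the dimension of the graph, and by Anttila, B\'ar\'any and K\"aenm\"aki \cite{ABK}, who considered level sets.

\section{Results}

\subsection{Views}

Fix integers $1\leq d\leq N$ and write points of $[0,1]^N$ as $(t,y)$ with $t\in[0,1]^d$ and $y\in[0,1]^{N-d}$. The classical case is $N=2$, $d=1$. A \emph{surface} is a continuous function $S$ on $\R^N$, and `smooth' means $C^\infty$.

\begin{defn}
A \emph{view} is a triple $V=(\Phi,a,b)$, where $\Phi:[0,1]^N\to\R^N$ is a smooth embedding and $a:\R^N\to(0,\infty)$ and $b:\R^N\to\R$ are smooth. Its \emph{lines of sight} are the sets $\Lambda_t=\Phi(\{t\}\times[0,1]^{N-d})$. The \emph{horizon} of a surface $S$ in this view is
\[
H(t)=\max_{p\in\Lambda_t}\big(a(p)S(p)+b(p)\big),\qquad t\in[0,1]^d.
\]
The \emph{crest} $\Gamma\subset\R^N$ is the set of points $p$ at which one of these maxima is attained.
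\end{defn}

For a surface defined only on $[0,1]^N$, we consider only views for which $\Phi$ takes values in $[0,1]^N$.

The horizon (\ref{standard}) is given by $\Phi=\mathrm{id}$, $a=1$, $b=0$. Other choices of $\Phi$ give other directions, and curved lines of sight. For an observer at height $h$ above a point $o$ outside the terrain, we take $\Phi$ from polar coordinates about $o$, and let $a(p)=1/|p-o|$ and $b=-ha$ on the terrain. Then $H(t)$ is the tangent of the angle of elevation of the skyline in direction $t$. When $d=N$ the definition includes the surface itself.

Below, $|I|$ is the side length of a cube $I$ and $\osc(H,I)=\max_IH-\min_IH$.

\begin{defn}\label{strong}
A surface $S$ has the \emph{strong horizon property with exponent $\theta$} if the following statements hold for \emph{every} view.
\begin{itemize}
\item[(1)] The graph of $H$ over any cube has Hausdorff and box dimension $d+1-\theta$.
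\item[(2)] We have $\log\osc(H,I)/\log|I|\to\theta$ uniformly as $|I|\to0$, and
\[
\liminf_{s\to t}\frac{\log|H(s)-H(t)|}{\log|s-t|}=\theta\qquad\text{for all }t\in[0,1]^d.
\]
\item[(3)] The image of Lebesgue measure under $H$ has a continuous density $L$, the \emph{local time}. The open set $U=\{L>0\}$ is dense in the range of $H$. For every Borel set $F\subset\R$,
\[
\dimH H^{-1}(F)\leq d-\theta+\theta\dimH F,
\]
with equality if $\emptyset\neq F\subset U$.
\item[(4)] The crest $\Gamma$ has Hausdorff and box dimension $d$. The part of the surface which forms the horizon, $\{(p,S(p))\mid p\in\Gamma\}$, has Hausdorff and box dimension $d+1-\theta$.
\end{itemize}
\end{defn}

\subsection{Fractional Brownian horizons}

The central theorem of the paper is as follows.

\begin{thm}\label{main}
Let $0<\alpha<1$, let $B$ be the index-$\alpha$ Brownian field on $\R^N$ and let $f:\R^N\to\R$ be a fixed function which is locally H\"older of order $\alpha$. Almost surely, $B+f$ has the strong horizon property with exponent $\alpha$.
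\end{thm}

We prove this in Section \ref{mainproof}. One null set serves for all views, so the view may be chosen after inspecting the surface. Taking $N=2$, $d=1$ and $f=0$ gives the next statement.

\begin{cor}
Conjecture \ref{conj} is true. Moreover, almost surely, the horizons in all directions and for all observers have dimension $2-\alpha$ and have H\"older exponent $\alpha$ at every point.
\end{cor}

Here is the idea of the proof. We need to know that $H(t)$ is spread out on the scale $\delta^\alpha$ when the horizon is given at all points at distance at least $\delta$ from $t$. In the classical case, raising the whole of $\Lambda_t$ by one unit without moving these other lines of sight costs $\delta^{-\alpha-1/2}$ in the Cameron--Martin norm, which is too much. We instead raise the surface only near the point where the maximum is attained. This costs $\delta^{-\alpha}$, and we lose only a factor $\sqrt{\log(1/\delta)}$ for not knowing where that point is.

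This step adapts the argument behind Nazarov's inequality for maxima of Gaussian vectors \cite{nazarov,CCK}. For the horizon, which is not Gaussian, it takes the place of the local nondeterminism of Berman \cite{berman} and Pitt \cite{pitt}, whose moment method we then follow. The resulting tail estimates are strong enough to be summed over a net in the infinite dimensional family of views. Concentration and nets are combined in a similar way for random measures by Shmerkin and Suomala \cite{SS}. The formula in part (3) is modelled on the theorem of Monrad and Pitt \cite{MP} for the field itself.

The proof uses only the H\"older continuity of the field and the estimate (\ref{CM}) below. It therefore applies equally to stationary Gaussian fields with spectral density comparable to $(1+|\omega|)^{-N-2\alpha}$, such as the Mat\'ern fields of smoothness $\alpha$.

We do not determine the exact gauge function. The graph of fractional Brownian motion has positive finite Hausdorff measure in the gauge $r^{2-\alpha}(\log\log(1/r))^\alpha$, see \cite{xiao}, and this leads to the following question.

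\begin{ques}
Is the same true of the horizon (\ref{standard}) of an index-$\alpha$ Brownian surface?
\end{ques}

\subsection{Prevalent horizons}

Our second theorem gives the horizon property for generic surfaces of every dimension between 2 and 3.

\begin{thm}\label{prevalent}
Let $0<\theta<1$. The set
\[
\{S\in C^\theta[0,1]^N\mid S\text{ has the strong horizon property with exponent }\theta\}
\]
is prevalent in $C^\theta[0,1]^N$. In particular, a prevalent $S\in C^\theta[0,1]^2$ has $\dimH G_S=3-\theta$, while $\dimH G_H=2-\theta$ for every view with $d=1$.
\end{thm}

The proof is in Section \ref{prevproof}. As in \cite{BH}, the measure we use is the law of a fractional Brownian field. For the single view (\ref{standard}), the dimension of the horizon can also be found by combining \cite{BH} with the device from \cite{FH} described above. That argument cannot treat uncountably many directions.

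\section{Preliminary results and notation}

A \emph{dyadic number} is one of $1,\frac12,\frac14,\dots$, and dyadic cubes are closed. We write $x\lesssim y$ for $x\leq Cy$, and $x\asymp y$ for $x\lesssim y\lesssim x$. Until the end of Section \ref{tails}, the implied constants and the positive constants $C,c$ depend only on $N$, $d$ and the parameters $\alpha,\beta,k,R$ introduced below.

\subsection{Bounded families of views}

For integers $k\geq N+1$ and $R\geq1$, let $\V(k,R)$ be the set of views such that:
\begin{itemize}
\item[(1)] $|\Phi(x)|\leq R$ and $|\Phi(x)-\Phi(x')|\geq|x-x'|/R$ for all $x,x'\in[0,1]^N$;
\item[(2)] the partial derivatives of order at most $k$ of $\Phi$ on $[0,1]^N$, and of $a$, $1/a$ and $b$ on $\{|p|\leq R+1\}$, are bounded by $R$.
\end{itemize}
For each $k$, every view belongs to $\V(k,R)$ for some $R$. For a view in this family,
\begin{equation}\label{separated}
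\operatorname{dist}(\Lambda_s,\Lambda_t)\geq|s-t|/R.
\end{equation}
We give $\V(k,R)$ the uniform distance on the domains in (2). The entropy bound of Kolmogorov and Tikhomirov \cite{KT} for bounded subsets of $C^k$ gives the following.

\begin{prop}\label{net}
For $0<\tau\leq1$ the family $\V(k,R)$ contains a $\tau$-dense subset with at most $\exp(C\tau^{-N/k})$ elements.
\end{prop}

\subsection{The field $X$ and its Cameron--Martin space}

The condition $B(0)=0$ is inconvenient, so we work with
\[
X=B+\zeta,
\]
where $\zeta$ is an independent standard normal variable. The view $(\Phi,a,b)$ of $B+f$ has the same horizon and crest as the view $(\Phi,a,b-\zeta a)$ of $X+f$. It therefore suffices to prove Theorem \ref{main} for $X$.

The Cameron--Martin space of $X$ consists of the functions $u(p)=\E(Z_uX(p))$, where $Z_u$ lies in the closed linear span of the variables $X(p)$. Its norm is given by $\|u\|^2=\E Z_u^2$.

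\begin{lma}\label{split}
Let $u,v_1,\dots,v_m$ belong to the Cameron--Martin space, with $u\neq0$.
\begin{itemize}
\item[(1)] The variable $\xi=Z_u/\|u\|$ is standard normal and is independent of the field $X^u=X-\xi u/\|u\|$. This field agrees with $X$ wherever $u$ vanishes.
\item[(2)] Suppose that $\|\sum c_iv_i\|^2\leq\sum c_i^2$ for all real $c_i$. Then $X$ has the same law as $X'+\sum\xi_iv_i$, where $X'$ is a continuous Gaussian field, the $\xi_i$ are standard normal, and $X',\xi_1,\dots,\xi_m$ are independent.
\end{itemize}
\end{lma}

\begin{proof}
For (1), note that $\E(\xi X^u(p))=0$ for all $p$. For (2), duality turns the hypothesis into $\sum_i(\E ZZ_{v_i})^2\leq\E Z^2$ for every finite linear combination $Z$ of the $X(p)$. Thus $\E(X(p)X(q))-\sum_iv_i(p)v_i(q)$ is a covariance. The corresponding centred Gaussian field has increments of smaller variance than those of $X$, and so it has a continuous version.
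\end{proof}

The covariance of $B$ has the well-known spectral representation
\[
\E\big(B(p)B(q)\big)=c\int_{\R^N}(e^{ip\cdot\omega}-1)(e^{-iq\cdot\omega}-1)\,|\omega|^{-N-2\alpha}\,d\omega.
\]
If $u$ is smooth with compact support, then $u(p)=u(0)+(2\pi)^{-N}\int(e^{ip\cdot\omega}-1)\hat u(\omega)\,d\omega$. Hence $u$ lies in the Cameron--Martin space of $X$, with $\|u\|^2\lesssim u(0)^2+\int|\hat u|^2|\omega|^{N+2\alpha}\,d\omega$. Since $|\omega|^{N+2\alpha}\leq\delta^{-N-2\alpha}(1+|\delta\omega|^{2N+2})$, Plancherel's theorem gives
\begin{equation}\label{CM}
\|u\|^2\lesssim u(0)^2+\delta^{-N-2\alpha}\int_{\R^N}\Big(|u|^2+\delta^{2N+2}|\nabla^{N+1}u|^2\Big)\qquad(0<\delta\leq1).
\end{equation}

We apply this to cut-off functions. Let $V\in\V(k,R)$, let $0<\delta\leq1$ and let $A$ be a non-empty subset of $\Phi([0,1]^N)$. A \emph{$\delta$-cut-off} for $A$ is a smooth function $\chi:\R^N\to[0,1]$ which equals 1 on $A$, vanishes at distance $\delta/(2R)$ or more from $A$, and has derivatives of order $j$ bounded by $C\delta^{-j}$ for $j\leq N+1$. One is obtained by mollifying the indicator function of a neighbourhood of $A$. By (\ref{CM}), any $\delta$-cut-off satisfies
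\begin{equation}\label{crude}
\|\chi/a\|^2\lesssim\delta^{-N-2}.
\end{equation}
If $\chi_1,\dots,\chi_m$ are $\delta$-cut-offs with disjoint supports, for sets of diameter $\lesssim\delta$, then (\ref{CM}) gives the much better bound
\begin{equation}\label{bumps}
\Big\|\sum c_i\chi_i/a\Big\|^2\lesssim\delta^{-2\alpha}\sum c_i^2.
\end{equation}

We will also need one property of the standard normal density $\gamma$. Let $\xi$ be standard normal and put $\xi^+=\max\{\xi,0\}$. If $T$ is an interval which is unbounded above, then
\begin{equation}\label{halfline}
\sup_{x\in T}\gamma(x)=\E\big(\xi^+\one_{\{\xi\in T\}}\big).
\end{equation}
Indeed, both sides equal $\gamma(\max\{\inf T,0\})$, because $\gamma'(x)=-x\gamma(x)$.

\subsection{Good surfaces}\label{goodsec}

Consider a surface $S$ and a view. Let $\psi_r(x)=r^{-1}\max\{1-|x|/r,0\}$, which has integral 1 and Lipschitz constant $r^{-2}$. For $z\in\R$ and a cube $I\subset[0,1]^d$, define the approximate local time
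\[
L_r(z,I)=\int_I\psi_r(H(t)-z)\,dt.
\]
For a dyadic cube $Q\subset[0,1]^{N-d}$, let $M_Q(t)$ be the maximum of $aS+b$ on $\Phi(\{t\}\times Q)$. We count near maxima by
\[
K(t,r,w)=\#\{Q\mid|Q|=r\text{ and }M_Q(t)>H(t)-w\}.
\]
Given $0<\alpha<\beta<1$, put
\[
\eta=\frac{d-\beta}{10(N+2)},\qquad\varepsilon=\frac{(\beta-\alpha)\eta}{d},
\]
and let $k$ be the least integer greater than $2(d+2)N/(\alpha\varepsilon)$. Note that $\varepsilon<\min\{\eta,\beta-\alpha\}$ and $\eta<1/2$.

\begin{defn}\label{good}
A surface is \emph{$(\alpha,\beta)$-good} if for every $R\in\mathbb N$ there is a constant $C$ such that
\begin{align}
L_r(z,I)&\leq C\,|I|^{d-\beta}r^{-\varepsilon},\label{G1}\\
|L_r(z,I)-L_{r/2}(z,I)|&\leq C\,r^\eta,\label{G2}\\
K(t,r,r^\beta/2)&\leq C\,r^{\alpha-\beta}\label{G3}
\end{align}
for all views in $\V(k,R)$, all dyadic numbers $r$, all $z\in\R$ and $t\in[0,1]^d$, and all dyadic cubes $I\subset[0,1]^d$ with $|I|\geq r$.
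\end{defn}

We will show that $X+f$ is almost surely good, and then that goodness implies the strong horizon property.

\section{Proofs}

In Sections \ref{densitysec} and \ref{tails} we fix $\beta\in(\alpha,1)$, a view in $\V(k,R)$ and a continuous function $f$, and we let $S=X+f$. The estimates are uniform in the view and do not depend on $f$.

\subsection{The density of the horizon}\label{densitysec}

Let $\G(t,\delta)$ be the $\sigma$-algebra generated by the variables $H(s)$ with $|s-t|\geq\delta$. The first part of the next lemma is the key estimate of the paper.

\begin{lma}\label{key}
Let $t\in[0,1]^d$ and $0<\delta\leq1$, and let $g:\R\to\R$ be bounded, Borel and integrable.
\begin{itemize}
\item[(1)] If $g\geq0$, then
\[
\E\big(g(H(t))\mid\G(t,\delta)\big)\lesssim\delta^{-\alpha}\sqrt{\log(2/\delta)}\int g\lesssim\delta^{-\beta}\int g.
\]
\item[(2)] If $\int g=0$ and $g$ is supported in an interval of length $2r$, then
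\[
\big|\E\big(g(H(t))\mid\G(t,\delta)\big)\big|\lesssim r\,\delta^{-N-2}\int|g|.
\]
\end{itemize}
\end{lma}

\begin{proof}
(1) Partition $\Lambda_t$ into $m\lesssim\delta^{-N}$ non-empty Borel sets $A_i$ of diameter at most $\delta$. Let $\chi_i$ be a $\delta$-cut-off for $A_i$ and let $u_i=\chi_i/a$. By (\ref{bumps}) for a single function, $\sigma_i=1/\|u_i\|\gtrsim\delta^\alpha$. Lemma \ref{split}(1) gives
\begin{equation}\label{decomp}
aS+b=\big(a(X^{u_i}+f)+b\big)+\sigma_i\xi_i\chi_i,
\end{equation}
where $\xi_i$ is standard normal and independent of $X^{u_i}$.

By (\ref{separated}), every $u_i$ vanishes on every $\Lambda_s$ with $|s-t|\geq\delta$. This has two consequences. First, $X^{u_i}$ determines $\G(t,\delta)$. Secondly, each $\xi_i$ is uncorrelated with the values of $X$ on these lines of sight, so the Gaussian vector $(\xi_1,\dots,\xi_m)$ is independent of $\G(t,\delta)$.

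Let $p^*$ be the lexicographically first point of $\Lambda_t$ at which $aS+b$ attains its maximum. The events $E_i=\{p^*\in A_i\}$ partition the probability space. Fix $i$ and $X^{u_i}$, and regard (\ref{decomp}) as a function of $\xi_i$. Suppose that $E_i$ occurs for some value of $\xi_i$, and increase this value by $x>0$. The value of $aS+b$ at $p^*$ rises by $\sigma_ix$, because $\chi_i(p^*)=1$, and no other value rises by more. So $p^*$ is still a maximiser, and there are no new maximisers. Thus $p^*$ is unchanged and $H(t)$ rises by exactly $\sigma_ix$.

It follows that the set $T$ of values of $\xi_i$ for which $E_i$ occurs is either empty or an interval which is unbounded above. On $T$ we have $H(t)=h+\sigma_i\xi_i$, where $h$ depends only on $X^{u_i}$. By (\ref{halfline}),
\begin{align*}
\E\big(g(H(t))\one_{E_i}\mid X^{u_i}\big)&=\int_Tg(h+\sigma_ix)\gamma(x)\,dx\\
&\leq\sigma_i^{-1}\,\E\big(\xi_i^+\one_{E_i}\mid X^{u_i}\big)\int g.
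\end{align*}
Now condition on $\G(t,\delta)$ and sum over $i$. Since the $E_i$ are disjoint,
\[
\E\big(g(H(t))\mid\G(t,\delta)\big)\lesssim\delta^{-\alpha}\,\E\Big(\max_i\xi_i^+\Bigm|\G(t,\delta)\Big)\int g=\delta^{-\alpha}\,\E\Big(\max_i\xi_i^+\Big)\int g.
\]
The last expectation is $\lesssim\sqrt{\log2m}$, whatever the correlations between the $\xi_i$.

(2) Let $\chi$ be a $\delta$-cut-off for the whole of $\Lambda_t$, and put $u=\chi/a$ and $\sigma=1/\|u\|$. As before, $X^u$ determines $\G(t,\delta)$. Given $X^u$, the variable $H(t)$ is normal with standard deviation $\sigma$. By (\ref{crude}), its density has Lipschitz constant $\lesssim\sigma^{-2}\lesssim\delta^{-N-2}$. Since $\int g=0$, we may subtract a constant from this density before integrating it against $g$, and the estimate follows.
\end{proof}

Part (1) shows that $H(t)-H(s)$ has a density which is $\lesssim|t-s|^{-\beta}$. For a single view, the usual energy integral now gives $\dimH G_H\geq d+1-\beta$ almost surely. The remaining work is needed to treat all views at once and to obtain the finer statements.

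\subsection{Three tail estimates}\label{tails}

For a dyadic cube $I\subset[0,1]^d$, let $\G_I$ be generated by the variables $H(s)$ with $\operatorname{dist}(s,I)\geq|I|$.

\begin{lma}\label{tail1}
For all $z\in\R$, all $r,\lambda>0$ and all dyadic cubes $I$,
\[
\PP\big(L_r(z,I)>\lambda|I|^{d-\beta}\mid\G_I\big)\leq2e^{-c\lambda}.
\]
\end{lma}

\begin{proof}
For distinct $t_1,\dots,t_n\in I$, let $\delta_j$ be the least of the numbers $|I|$ and $|t_j-t_i|$ with $i<j$. Then $\G(t_j,\delta_j)$ contains $\G_I$ and determines $H(t_1),\dots,H(t_{j-1})$. Applying Lemma \ref{key}(1) for $j=n,n-1,\dots,1$ gives
\[
\E\Big(\prod_{j=1}^n\psi_r(H(t_j)-z)\Bigm|\G_I\Big)\leq C^n\prod_{j=1}^n\delta_j^{-\beta}.
\]
Since $\beta<d$,
\[
\int_I\delta_j^{-\beta}\,dt_j\leq\int_I\Big(|I|^{-\beta}+\sum_{i<j}|t_j-t_i|^{-\beta}\Big)\,dt_j\lesssim j\,|I|^{d-\beta}.
\]
Integrating over $t_n,\dots,t_1$ in turn, we obtain $\E(L_r(z,I)^n\mid\G_I)\leq n!\,(C|I|^{d-\beta})^n$. Hence $\E(\exp(c|I|^{\beta-d}L_r(z,I))\mid\G_I)\leq2$ for small $c$, and Markov's inequality completes the proof.
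\end{proof}

\begin{lma}\label{tail2}
For all $z\in\R$, all dyadic numbers $r$ and all dyadic cubes $I$,
\[
\PP\big(|L_r(z,I)-L_{r/2}(z,I)|>Cr^\eta\big)\leq C\exp(-cr^{-\eta}).
\]
\end{lma}

\begin{proof}
We may assume that $r$ is small. Let $g(x)=\psi_r(x-z)-\psi_{r/2}(x-z)$. Choose a dyadic number $\ell\asymp r^{1/(2N+4)}$, so that
\[
r\ell^{-N-2}\asymp r^{1/2}\qquad\text{and}\qquad\ell^{d-\beta}\asymp r^{5\eta}.
\]
Colour the dyadic cubes of side $\ell$ in $[0,1]^d$ with $2^d$ colours, so that distinct cubes of the same colour are at least $\ell$ apart. It suffices to bound the contribution to $\int_Ig(H(t))\,dt$ from the cubes $I_1,\dots,I_m$ of one colour.

Let $\mathcal F_j$ be generated by the restriction of $H$ to $I_1\cup\dots\cup I_j$. Then $\mathcal F_{j-1}\subset\G_{I_j}\subset\G(t,\ell)$ for all $t\in I_j$. Put
\[
Y_j=\int_{I\cap I_j}g(H(t))\,dt,\qquad\tilde Y_j=Y_j\one_{\{|Y_j|\leq r^{4\eta}\}}.
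\]
We have $|Y_j|\leq L_r(z,I_j)+L_{r/2}(z,I_j)$. So Lemma \ref{tail1}, applied to $I_j$ and to $[0,1]^d$, gives
\begin{equation}\label{trunc}
\PP(Y_j\neq\tilde Y_j\mid\mathcal F_{j-1})\leq4e^{-cr^{-\eta}},\qquad\PP\Big(\sum_j|Y_j|>r^{-\eta}\Big)\leq4e^{-cr^{-\eta}}.
\end{equation}
By Lemma \ref{key}(2), $|\E(Y_j\mid\mathcal F_{j-1})|\lesssim\ell^dr^{1/2}$. Since $|Y_j|\leq3\ell^d/r$, it follows from (\ref{trunc}) that the same bound holds for $\tilde Y_j$.

Let $\lambda=r^{-2\eta}$, so that $|\lambda\tilde Y_j|\leq1/2$. The inequality $e^{x-x^2}\leq1+x$ holds for $|x|\leq1/2$, and hence
\[
\E\big(\exp(\lambda\tilde Y_j-\lambda^2\tilde Y_j^2)\mid\mathcal F_{j-1}\big)\leq\exp(C\lambda\ell^dr^{1/2}).
\]
We multiply these estimates, using $m\leq\ell^{-d}$, and apply Markov's inequality. Outside an event of probability $\exp(-r^{-\eta})$ we obtain
\[
\sum_j\tilde Y_j\leq\lambda\sum_j\tilde Y_j^2+Cr^{1/2}+\lambda^{-1}r^{-\eta}\leq r^{2\eta}\sum_j|Y_j|+Cr^{1/2}+r^\eta.
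\]
By (\ref{trunc}), we therefore have $\sum_jY_j\lesssim r^\eta$ outside an event of probability $C\exp(-cr^{-\eta})$. The same argument applies to $-g$.
\end{proof}

\begin{lma}\label{tail3}
For all $t\in[0,1]^d$ and all dyadic numbers $r$,
\[
\PP\big(K(t,r,r^\beta)>Cr^{\alpha-\beta}\big)\leq C\exp(-r^{\alpha-\beta}).
\]
\end{lma}

\begin{proof}
We may assume that $r$ is small and that $d<N$. Let $n=\lceil r^{\alpha-\beta}\rceil$. Colour the dyadic cubes of side $r$ in $[0,1]^{N-d}$ with $3^{N-d}$ colours, so that distinct cubes of the same colour are at least $2r$ apart. If $K(t,r,r^\beta)>3^{N-d}n$, then for some colour the $n+1$ largest values of $M_Q(t)$ lie within $r^\beta$ of each other. We bound the probability of this for one colour, and from now on $Q$ ranges over cubes of that colour.

The $r$-cut-offs $\chi_Q$ for the sets $\Phi(\{t\}\times Q)$ have disjoint supports. By (\ref{bumps}) and Lemma \ref{split}(2) we may suppose that $X=X'+\sigma\sum_Q\xi_Q\chi_Q/a$, where $\sigma\asymp r^\alpha$. Conditionally on $X'$, we then have
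\[
M_Q(t)=m_Q+\sigma\xi_Q,
\]
where the $m_Q$ are constants and the $\xi_Q$ are independent standard normal variables. In particular, ties have probability zero.

For a set $P$ of $n+1$ cubes, let $E_P$ be the event that these cubes give the $n+1$ largest values. Choose $Q_0\in P$, and condition on $X'$ and on the $\xi_Q$ with $Q\notin P$. Then $E_P$ is a product event $\{\xi_Q\in T_Q\text{ for all }Q\in P\}$, where each $T_Q$ is an interval which is unbounded above. If $|M_Q(t)-M_{Q_0}(t)|\leq r^\beta$, then $\xi_Q$ lies in an interval of length $2r^\beta/\sigma$ determined by $\xi_{Q_0}$. By (\ref{halfline}) and independence,
\[
\PP\Big(E_P\cap\big\{|M_Q(t)-M_{Q_0}(t)|\leq r^\beta\text{ for all }Q\in P\big\}\Big)\leq\Big(\frac{2r^\beta}{\sigma}\Big)^n\,\E\Big(\one_{E_P}\prod_{Q\in P\setminus\{Q_0\}}\xi_Q^+\Big).
\]
The events $E_P$ are disjoint, there are at most $r^{-N}$ cubes, and $\E|\xi_Q|^n\leq n^{n/2}$. So the sum over $P$ is at most
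\[
\Big(\frac{2r^\beta}{\sigma}\Big)^n\,\E\max_Q|\xi_Q|^n\leq r^{-N}\big(Cr^{\beta-\alpha}\sqrt n\big)^n\leq r^{-N}\big(Cr^{(\beta-\alpha)/2}\big)^n.
\]
This is less than $e^{-n}$ when $r$ is small.
\end{proof}

\subsection{All views at once}

\begin{prop}\label{allviews}
Let $0<\alpha<\beta<1$ and let $f$ be locally H\"older of order $\alpha/2$. Then $S=X+f$ is almost surely $(\alpha,\beta)$-good.
\end{prop}

\begin{proof}
Fix $R$. For a dyadic number $r$ put $\tau=r^{2(d+2)/\alpha}$. Consider the following finite collection of data:
\begin{itemize}
\item[(1)] the views in the $\tau$-dense subset of $\V(k,R)$ given by Proposition \ref{net};
\item[(2)] the points $t$ of a $\tau$-dense grid in $[0,1]^d$;
\item[(3)] the levels $z\in r^{d+2}\mathbb Z\cap[-1/r,1/r]$;
\item[(4)] the dyadic cubes $I$ with $|I|\geq r$.
\end{itemize}
The numbers of choices in (2)--(4) are polynomial in $1/r$. By the definition of $k$ we have $\tau^{-N/k}=o(r^{-\varepsilon})$, so the total number of choices is $\exp(o(r^{-\varepsilon}))$.

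For each choice, Lemmas \ref{tail1}, \ref{tail2} and \ref{tail3} show that (\ref{G1}), (\ref{G2}) and the inequality $K(t,r,r^\beta)\leq Cr^{\alpha-\beta}$ all hold outside an event of probability $C\exp(-cr^{-\varepsilon})$. By the Borel--Cantelli lemma, almost surely they hold for all choices, for all sufficiently small $r$.

Fix such a realisation for which $S$ is also H\"older of order $\alpha/2$ on $\{|p|\leq R\}$, and allow constants to depend on it. The horizons of the views in $\V(k,R)$ are uniformly bounded, so $L_r(z,I)$ and $L_{r/2}(z,I)$ vanish for $|z|>1/r$ when $r$ is small.

Now replace an arbitrary view in $\V(k,R)$, point $t$ and level $z\in[-1/r,1/r]$ by the nearest ones in our collection. This changes $H$, each $M_Q$ and $z$ by $O(r^{d+2})$, since $\tau^{\alpha/2}=r^{d+2}$. Hence it changes $L_r(z,I)$ and $L_{r/2}(z,I)$ by $O(r^d)$, which is within the bounds (\ref{G1}) and (\ref{G2}). For small $r$ it changes each difference $H(t)-M_Q(t)$ by less than $r^\beta/2$, which gives (\ref{G3}). The finitely many remaining values of $r$ are dealt with by increasing $C$.
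\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

The rest of the argument is deterministic.

\begin{lma}\label{deterministic}
Let $0<\theta<1$ and let $S$ be locally H\"older of every order less than $\theta$. Suppose that $S$ is $(\alpha,\beta)$-good for a sequence of pairs with $\theta\leq\alpha<\beta$ and $\beta\to\theta$. Then $S$ has the strong horizon property with exponent $\theta$.
\end{lma}

\begin{proof}
Fix a view. Let $0<\theta'<\theta$, let $(\alpha,\beta)$ be one of the given pairs and put $\kappa=2\beta-\alpha$. Both $\theta'$ and $\kappa$ may be taken arbitrarily close to $\theta$. Constants may now depend on $S$, the view and these parameters. The functions $H$ and $M_Q$ are H\"older of order $\theta'$, with a constant independent of $Q$.

Let $I$ be a dyadic cube. By (\ref{G2}), the functions $L_r(\cdot,I)$ converge uniformly, as $r\to0$ through dyadic values, to a continuous function $L(\cdot,I)$. Now $L_r(\cdot,I)$ is the convolution of $\psi_r$ with the image under $H$ of Lebesgue measure on $I$. Hence $L(\cdot,I)$ is the density of this image measure, and it vanishes outside $H(I)$. Using (\ref{G1}) and (\ref{G2}) with $r\asymp|I|^{d/\eta}$, we find that
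\begin{equation}\label{localtime}
L(z,I)\lesssim|I|^{d-\beta}r^{-\varepsilon}+r^\eta\lesssim|I|^{d-\kappa}\qquad\text{for all }z.
\end{equation}
We now check the four parts of Definition \ref{strong}.

(1) Lift Lebesgue measure on a cube to the graph of $H$. By (\ref{localtime}), a ball of radius $\rho$ has mass $\lesssim\rho\cdot\rho^{d-\kappa}$. The mass distribution principle shows that the graph over the cube has Hausdorff dimension at least $d+1-\kappa$. By H\"older continuity, its upper box dimension is at most $d+1-\theta'$.

(2) For a dyadic cube $I$, (\ref{localtime}) gives
\[
|I|^d=\int L(z,I)\,dz\lesssim|I|^{d-\kappa}\osc(H,I).
\]
Every cube contains a dyadic cube of comparable size. So $|I|^\kappa\lesssim\osc(H,I)\lesssim|I|^{\theta'}$ for all cubes $I$, and both assertions follow.

(3) The local time is $L=L(\cdot,[0,1]^d)$. An open interval which meets the range of $H$ has a preimage of positive measure, so it meets $U$. Thus $U$ is dense in the range.

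For the upper bound, let $J$ be a short interval and choose a dyadic number $\rho$ with $\rho^{\theta'}\asymp|J|$. The dyadic cubes of side $\rho$ which meet $H^{-1}(J)$ are mapped by $H$ into an interval of length $\lesssim|J|$. As $L$ is bounded, there are $\lesssim|J|\rho^{-d}$ of them. For $s>0$, the sum of the $(d-\theta'+\theta's)$th powers of their sides is therefore $\lesssim|J|^s$. Applying this to covers of $F$ gives $\dimH H^{-1}(F)\leq d-\theta'+\theta'\dimH F$.

For the lower bound, let $\emptyset\neq F\subset U$, and let $s=0$ or $0<s<\dimH F$. Frostman's lemma gives a probability measure $\mu$, supported on a compact subset of $F$, with $\mu(J)\lesssim|J|^s$ for all intervals $J$. (For $s=0$ we take a point mass.) Give each dyadic cube $I$ the weight $\int L(z,I)\,d\mu(z)$.

These weights are additive under subdivision, since the densities are continuous, and the weight of $[0,1]^d$ is positive. They define a non-zero measure on the space of nested sequences of dyadic cubes, and we let $\nu$ be its image in $[0,1]^d$. A cube $I$ has positive weight only if $H(I)$ meets the support of $\mu$, so $\nu$ is carried by $H^{-1}(F)$. By (\ref{localtime}), the weight of $I$ is
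\[
\lesssim|I|^{d-\kappa}\mu(H(I))\lesssim|I|^{d-\kappa+\theta's}.
\]
The mass distribution principle gives $\dimH H^{-1}(F)\geq d-\kappa+\theta's$, as required.

(4) Let $r$ be a small dyadic number. Choose a dyadic number $\rho\asymp r^{\beta/\theta'}$, with $\rho\leq r$, so small that $H$ and every $M_Q$ oscillate by less than $r^\beta/4$ on cubes of side $\rho$. Let $I\subset[0,1]^d$ be a dyadic cube of side $\rho$ and fix $t\in I$.

If $|Q|=r$ and $I\times Q$ meets $\Phi^{-1}(\Gamma)$, then $M_Q=H$ at some point of $I$, and so $M_Q(t)>H(t)-r^\beta/2$. By (\ref{G3}) there are $\lesssim r^{\alpha-\beta}$ such cubes $Q$. Therefore $\Phi^{-1}(\Gamma)$ can be covered by
\[
\lesssim\rho^{-d}\,r^{\alpha-\beta}\,(r/\rho)^{N-d}
\]
cubes of side $\rho$. Letting $\alpha,\beta,\theta'\to\theta$ shows that its upper box dimension is at most $d$. It projects onto $[0,1]^d$, so its Hausdorff dimension is at least $d$. Since $\Phi$ is bi-Lipschitz, the same bounds hold for $\Gamma$.

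Finally, the graph of $S$ over a cube of side $\rho$ can be covered by $\lesssim\rho^{\theta'-1}$ cubes of side $\rho$. Hence $\{(p,S(p))\mid p\in\Gamma\}$ has upper box dimension at most $d+1-\theta$. The locally Lipschitz map which sends $(p,x)$, with $p\in\Lambda_t$, to $(t,a(p)x+b(p))$ takes this set onto $G_H$. By (1), its Hausdorff dimension is at least $d+1-\theta$.
\end{proof}

To prove Theorem \ref{main}, apply Proposition \ref{allviews} for a sequence of values of $\beta$ decreasing to $\alpha$. Almost surely $X+f$ is $(\alpha,\beta)$-good for all of them, and is locally H\"older of every order less than $\alpha$. Lemma \ref{deterministic} with $\theta=\alpha$ completes the proof. \hfill\qed

\subsection{Proof of Theorem \ref{prevalent}}\label{prevproof}

Let $\theta<\alpha<\beta<\min\{1,2\theta\}$ and put
\[
A_{\alpha,\beta}=\{S\in C^\theta[0,1]^N\mid S\text{ is }(\alpha,\beta)\text{-good}\}.
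\]
For a fixed view, $L_r(z,I)$ depends continuously on $S$ in the uniform norm. The count $K(t,r,w)$ is lower semicontinuous in $S$, because it is defined by strict inequalities. So for fixed $R$ and $C$, the conditions (\ref{G1})--(\ref{G3}) define a closed set of surfaces. Thus $A_{\alpha,\beta}$ is a countable intersection of countable unions of closed sets, and is Borel.

Choose $\theta_1\in(\theta,\alpha)$. The restriction of the index-$\alpha$ field $X$ to $[0,1]^N$ almost surely belongs to $C^{\theta_1}[0,1]^N$. The closed balls of this space are compact in $C^\theta[0,1]^N$, and on each of them the $C^\theta$ topology agrees with the uniform topology. Hence the law of $X$ is a Borel probability measure on $C^\theta[0,1]^N$ which gives positive mass to a compact set.

Every $f\in C^\theta[0,1]^N$ extends to a function on $\R^N$ which is H\"older of order $\theta>\alpha/2$. By Proposition \ref{allviews}, $X-f\in A_{\alpha,\beta}$ almost surely. So the law of $X$ gives full mass to $A_{\alpha,\beta}+f$ for every $f$, and $A_{\alpha,\beta}$ is prevalent.

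The intersection of the sets $A_{\alpha,\beta}$ over a sequence of pairs converging to $(\theta,\theta)$ is also prevalent. By Lemma \ref{deterministic}, each of its elements has the strong horizon property with exponent $\theta$. The last assertion of the theorem follows by taking $N=2$ and intersecting the prevalent sets obtained for $d=1$ and $d=2$. \hfill\qed

\end{document}
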